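\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\allowdisplaybreaks

\title{Incremental connectivity in bounded space with random spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $s$--$t$ connectivity in an $n$-vertex graph that grows by edge insertions, when the algorithm can read the adjacency matrix but has only $S$ words of writable memory. Up to logarithmic factors, the best known amortized update time is $n^2/S$ and the best lower bound is $n(n/S)^{1/2}$. Whether $n^2/S$ is optimal was left open by Aryanfard, Henzinger, Kuszmaul, Nogler and Vassilevska Williams. We show that it is not. For every $S\geq n^{1/2}$ we give a randomized algorithm with amortized update time $n(n/S)^{3/4}$, again up to logarithmic factors. Since $n^2/S$ is necessary once deletions are allowed, this separates the incremental problem from the fully dynamic one by a polynomial factor. On sparse sequences in which every edge inserted inside a component joins nearby vertices, the exponent improves from $3/4$ to $1/2$. The algorithm stores roots of random spanning forests that can be evaluated locally. Its analysis rests on a capacity for the squared Green function, which never decreases when an edge is inserted.
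\end{abstract}

\section{Introduction}

Let $G_1$ be the graph on $V=\{1,\ldots,n\}$ with no edges, and let a sequence of simple graphs be generated as
\begin{equation}
\label{eqn:model}
G_{i+1}\,=\,G_i+\{u_i,v_i\},\qquad i=1,2,\ldots.
\end{equation}
Two vertices $s,t\in V$ are fixed. At update $i$ an algorithm receives $\{u_i,v_i\}$, may probe entries of the adjacency matrix of $G_i$ at unit cost, and must report whether $s$ and $t$ are connected in $G_{i+1}$. The matrix is read-only. Everything that the algorithm writes, including its random seeds, is charged to a workspace of $S$ words of $O(\log n)$ bits. The amortized update time is at most $T$ if, for every $m$, the first $m$ updates take total time at most $mT$. This is the matrix version of the bounded-space dynamic model of \cite{aryanfard2026}. It describes a small monitor that watches a large graph owned by another system.

The standard tool for connectivity in small space is a set of random landmarks \citep{broder1994}. One stores about $S$ vertices and remembers which of them are connected. To process an insertion, one searches from each endpoint until a landmark is found. A search visits about $n/S$ vertices, and listing the neighbors of a vertex costs $n$ probes. Within this framework \cite{aryanfard2026} obtained amortized time $\Ot(n^2/S)$ for every $S$, and the same bound in the worst case for $S\geq n^{1/2}$.

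They also proved that $n^2/S$ is optimal in two senses. It is a lower bound on the worst-case time of incremental algorithms, and on the amortized time of algorithms that support deletions. For the optimal amortized time $T^*$ of incremental algorithms, however, their results only give
\begin{equation}
\label{eqn:gap}
\Omt\big\{n(n/S)^{1/2}\big\}\,\leq\,T^*\,\leq\,\Ot\big\{n(n/S)\big\},
\end{equation}
and they left this gap open. In particular, it was not known whether an amortized algorithm can go below the fully dynamic lower bound by exploiting the absence of deletions.

In this paper we show that it can. We describe our results next.

\subsection{Summary of results}

The following statements hold for the model (\ref{eqn:model}) with $n^{1/2}\leq S\leq n$.

\begin{enumerate}
\item There is a randomized algorithm that uses $\Ot(S)$ words and has amortized update time
\begin{equation}
\label{eqn:main}
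\Ot\big\{n(n/S)^{3/4}\big\}.
\end{equation}
Its worst-case update time is $\Ot(n^2/S)$. For instance, with $S=n^{1/2}$ the amortized time falls from $n^{3/2}$ to $n^{11/8}$. Thus the upper bound in (\ref{eqn:gap}) is not tight, and for $S\leq n^{1-\varepsilon}$ the incremental problem is polynomially easier than the fully dynamic one.

\item Suppose that there are at most $n(n/S)^{1/2}$ insertions, and that each one either joins two components or joins two vertices at polylogarithmic distance. Then the same algorithm has expected amortized time $\Ot\{n(n/S)^{1/2}\}$. For arbitrary sequences we do not determine the optimal exponent of $n/S$, which now lies between $1/2$ and $3/4$.

\item Both bounds follow from a general result on random rooted spanning forests of a growing graph. It says that, apart from a controlled number of exceptions, the endpoints of an inserted edge either lie in the same tree with constant probability, or each lie in a large tree with constant probability. No assumption on degrees or expansion is needed, see Theorem \ref{thm:forest}.
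\end{enumerate}

\subsection{Other related work}

With $O(n)$ words, incremental connectivity is solved by a disjoint-set structure \citep{tarjan1975}. Time--space tradeoffs for connectivity in a fixed graph were developed by \cite{broder1994}, \cite{feige1997} and \cite{kosowski2013}. We keep the landmark framework of \cite{aryanfard2026} and change the way in which an endpoint reaches a stored vertex.

Walks driven by the same hash function merge when they meet, so it is enough to store their ends. This idea comes from cryptanalysis \citep{pollard1978,hellman1980}. For discrete logarithms in a group of order $n$ it gives time $(n/S)^{1/2}$ with $S$ words of precomputation, see \cite{bernstein2013} and \cite{corrigan2018}. There the steps behave like those of a random mapping. In an arbitrary graph such a walk can fall into a short cycle at once, and we use the cycle popping of \cite{wilson1996} to get around this.

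Capacities for products of Green functions are a classical tool for intersections of Markov processes \citep{fitzsimmons1989}. The exchange argument that passes from a walk to its loop erasure is due to \cite{lyons2003}. To store the randomness we use the generator of \cite{nisan1992}, and the argument by which \cite{razborov2009} simplified the theorem of \cite{bazzi2009}. Our girth arguments are in the style of the greedy spanner \citep{althofer1993}.

\subsection{Notation}

The symbols $\Ot$ and $\Omt$ hide powers of $\log n$. We assume that $n$ exceeds a sufficiently large constant, and $C$ denotes a sufficiently large constant whose value can change between occurrences. Insertion $i$ has \emph{length} $\mathrm{dist}_{G_i}(u_i,v_i)$. It is \emph{internal} if its length is finite, and a \emph{merge} otherwise. The sequence of insertions is fixed in advance. For symmetric matrices, $A\circ B$ is the entrywise product and $A\succeq B$ means that $A-B$ is positive semidefinite. We write $\mathbf{1}$ for the vector of ones, and $z(W)$ for the image of a set $W$ under a map $z$.

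\subsection{Outline}

Section \ref{sec:general} introduces the random forest and states our general result about it. Section \ref{sec:small} explains how to evaluate the forest in small space. Section \ref{sec:alg} presents the algorithm and its guarantees, and Section \ref{sec:conclusion} lists the questions that remain. The proofs are given in the Appendix.

\section{Roots of a random forest}

\subsection{A general result for growing graphs}
\label{sec:general}

Let $G$ be a graph on a finite set $U$, let $k\in(0,\infty)^U$, and put $c_x=\deg(x)+k_x$. The \emph{killed walk} moves from $x$ to each neighbor with probability $1/c_x$, and dies at $x$ with probability $k_x/c_x$.

Give every vertex $x$ an infinite stack of instructions, each distributed as one step from $x$, with all instructions independent. Start a walk at $x$, and let it obey the $j$th instruction of a vertex on its $j$th visit to that vertex. The vertex where it dies is the \emph{root} of $x$, denoted by $z(x)$. All starting points use the same stacks, and each reads them from the top. Clearly $z(x)$ is in the component of $x$.

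By the cycle popping theorem of \cite{wilson1996}, the stacks determine a rooted spanning forest in which $z(x)$ is the root of the tree that contains $x$. Moreover, for any list of vertices, their paths to the roots have the joint law produced by \emph{Wilson's algorithm}: take the vertices in turn, run an independent killed walk from each until it dies or hits an earlier path, and erase its loops in chronological order.

\begin{theorem}
\label{thm:forest}
Let $G_{i+1}=G_i+\{u_i,v_i\}$, $i=1,\ldots,m$, be graphs on $U$. Let $k^{(1)}\leq\cdots\leq k^{(m+1)}$ be positive vectors, each with sum at most $K$, and let $z_i$ be the root map of $(G_i,k^{(i)})$. For every $\theta>0$, the insertions can be divided deterministically into three types with the following properties.
\begin{enumerate}
\item \textbf{Close insertions.} If $i$ is close, then $\pr\{z_i(u_i)=z_i(v_i)\}\geq 2^{-8}$.
\item \textbf{Dispersed insertions.} If $i$ is dispersed, and $W$ is a Poisson process on $U$ with intensity $\theta k^{(i)}$, independent of the stacks, then
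\[
\pr\{z_i(x)\in z_i(W)\}\,\geq\,2^{-15}\qquad\text{for each } x\in\{u_i,v_i\}.
\]
\item \textbf{Hard insertions.} For every $\rho\geq1$, at most $32\rho^2K/\theta$ hard insertions have length at most $\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first two types are the ones that an algorithm can handle cheaply. For a close insertion, a common root certifies that the endpoints were already connected. For a dispersed insertion, the root of each endpoint has a constant chance of belonging to a set of about $\theta K$ vertices, and the components of these vertices can be remembered.
\end{remark}

\begin{remark}
Let $L$ be the graph Laplacian and $Q=\{L+\mathrm{diag}(k)\}^{-1}$. The proof of Theorem \ref{thm:forest} follows the quantity
\begin{equation}
\label{eqn:potential}
\Phi\,:=\,\max_{\mu\in[0,\infty)^U}\big\{2\,\mathbf{1}^{\top}\mu-\mu^{\top}(Q\circ Q+\theta Q)\mu\big\}
\end{equation}
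along the sequence. It is nondecreasing and at most $K/\theta$. The maximizer $\mu$ supplies the weights for a second moment bound on the intersections of two walks. When that bound yields neither of the first two conclusions, an insertion of length at most $\rho$ raises $\Phi$ by at least $1/(32\rho^2)$.
\end{remark}

\subsection{Computing roots in small space}
\label{sec:small}

From now on $n^{1/2}\leq S\leq n$, and $r$ is the largest power of two with $r\leq n/S$. Hence $r\leq S$, $r^2\leq n$ and $n/r\leq 2S$. For a \emph{scale} $\tau\in\{1,2,4,\ldots,r\}$ and a graph $G$ on $V$, we use the killing weights
\begin{equation}
\label{eqn:killing}
k_x\,=\,\frac{1}{\tau}+\frac{\deg_G(x)}{r},
\end{equation}
and write $z^G$ for the resulting root map. The first term in (\ref{eqn:killing}) limits the number of probes made by a walk, and the second limits its number of steps. The stacks are too large to store, so we replace them with a short seed.

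\begin{lemma}
\label{lem:seed}
For each scale $\tau$, a uniformly random seed of $\Ot(r)$ bits determines maps $\hat z^G:V\to V\cup\{\bot\}$, one for every graph $G$ on $V$, with the following properties.
\begin{enumerate}
\item The value $\hat z^G(x)$ is either $\bot$ or a vertex in the component of $x$. It can be computed in time $\Ot(n\tau)$ with $\Ot(r)$ words.
\item For every $G$, $x\in V$ and $W\subseteq V$,
\[
\pr\big\{\hat z^G(x)\in\hat z^G(W)\setminus\{\bot\}\big\}\,\geq\,\pr\big\{z^G(x)\in z^G(W)\big\}-n^{-4}.
\]
\item If $G'$ is obtained by adding one edge to $G$, and $k$ is given by (\ref{eqn:killing}), then
\[
\sum_{w\in V}k_w\,\pr\big\{\hat z^{G}(w)\neq\hat z^{G'}(w)\big\}\,\leq\,5.
\]
\end{enumerate}
\end{lemma}

\section{Incremental connectivity}
\label{sec:alg}

\subsection{The algorithm}
\label{sec:procedure}

During the first update we draw $C(n/r)\log n$ independent uniform vertices. These, together with $s$ and $t$, are the \emph{landmarks}. For every scale we also draw $C\log n$ independent seeds as in Lemma \ref{lem:seed}. The values other than $\bot$ that these seeds assign to $x$ in the current graph are the \emph{roots of $x$ at that scale}.

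We maintain a set of \emph{stored} vertices that always includes the landmarks. Every stored vertex carries a label, subject to the invariant
\begin{equation}
\label{eqn:invariant}
\text{two stored vertices have the same label if and only if they are connected.}
\end{equation}
Initially only the landmarks are stored, with distinct labels. The answer to an update is obtained by comparing the labels of $s$ and $t$. To \emph{unite} two labels is to replace one by the other everywhere.

The insertion of $\{u,v\}$ is processed as follows. All searches and roots refer to the graph before the insertion, and breadth-first search (BFS) examines neighbors in increasing order.

\medskip
\noindent\textbf{Step 1 (short paths).} For each endpoint, look for a landmark within distance $1$, and within distance $2$ if the endpoint has degree at most $r$. If landmarks are found for both endpoints, unite their labels and stop. If both degrees are at most $r$, test whether $\mathrm{dist}(u,v)\leq3$, and stop if so.

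\medskip
\noindent\textbf{Step 2 (roots).} For $\tau=1,2,4,\ldots,r$, run the following round.
\begin{itemize}
\item[(a)] Run BFS from each endpoint until more than $\tau$ vertices are found or its component is exhausted. If a component is exhausted, let $A$ be a smallest such component, and do one of three things. If $A$ contains both endpoints, stop. Otherwise, if $A$ contains no landmark, discard the stored vertices in $A$ and stop. Otherwise go to Step 3.
\item[(b)] Compute the roots of $u$ and $v$ at scale $\tau$. If they have a root in common, stop. If each has a stored root, unite the labels of these roots and stop.
\item[(c)] Toss a fresh coin, and go to Step 3 with probability $\tau/r$.
\end{itemize}

\noindent\textbf{Step 3 (full search).} Treat $u$ and then $v$ in the following way. Run BFS until a stored vertex is found or the component is exhausted, and give up if $r$ vertices are found and none is stored. Take the label of the stored vertex, or a new label if there is none, and store with this label all roots of the endpoint at all scales. Finally, unite the two labels.

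\medskip
After every $M$th full search we discard all stored vertices other than the landmarks, and call this a \emph{flush}. Here $M=\lceil C'(n/r)\log^2n\rceil$, where the constant $C'$ is large compared with the constant in the number of seeds.

\subsection{Update time}

Our main result concerns $O(\log n)$ independent copies of this procedure, where a copy is dropped if it gives up or exceeds a time budget.

\begin{theorem}
\label{thm:main}
Let $n^{1/2}\leq S\leq n$, and let $\gamma>0$ be a constant. There is a randomized algorithm for incremental $s$--$t$ connectivity in the matrix model that uses $\Ot(S)$ words and, for every sequence of insertions, answers all updates correctly with probability at least $1-n^{-\gamma}$. Each update takes time $\Ot(n^2/S)$. In addition, the following hold for every $m\geq1$.
\begin{enumerate}
\item \textbf{General sequences.} On every execution, the first $m$ updates take total time
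\[
\Ot\big\{m\,n(n/S)^{3/4}\big\}.
\]
\item \textbf{Short insertions.} If $m\leq n(n/S)^{1/2}$ and every internal insertion among the first $m$ has length at most $D\geq1$, then these updates take expected total time
\[
\Ot\big\{D^2m\,n(n/S)^{1/2}\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\cite{aryanfard2026} proved that, for a small constant $\eta>0$, a fully dynamic algorithm with $B\leq\eta n$ bits needs $\Omega(n^2/B)$ amortized probes, even on forests. Hence, for $n^{1/2}\leq S\leq n^{1-\varepsilon}$, Theorem \ref{thm:main} shows that deletions cost a factor of $\Omt\{(n/S)^{1/4}\}$. By their worst-case lower bound, the same factor separates worst-case from amortized time for incremental algorithms, and the worst-case time in Theorem \ref{thm:main} is optimal up to logarithmic factors.
\end{remark}

\begin{remark}
The exponent $3/4$ arises as follows when $m$ is of order $n$ and $\tau$ is of order $r$. A full search costs about $nr$. Ignoring logarithms, changes of the stored roots cause $n\theta$ full searches, hard insertions of length at most $\rho$ cause $\rho^2n/(r\theta)$, and there are at most $n/\rho$ longer internal insertions. The three terms agree when $\rho=1/\theta=r^{1/4}$. The parameters $\rho$ and $\theta$ appear only in the analysis.
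\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have shown that, with a read-only adjacency matrix and $n^{1/2}\leq S\leq n^{1-\varepsilon}$ words of workspace, insertions can be processed polynomially faster on average than the $n^2/S$ time needed when deletions are allowed.

Two questions remain. The first is whether the exponent $1/2$ can be attained on all sequences. For sparse sequences our only loss comes from insertions of large length, through the factor $\rho^2$ in Theorem \ref{thm:forest}. The second is whether the method extends to $S<n^{1/2}$, where the visit counts of a single walk no longer fit in memory.

\appendix

\section{Auxiliary lemmas for the proof of Theorem \ref{thm:forest}}

Fix $G$, $k$ and $\theta$, and let $Q=\{L+\mathrm{diag}(k)\}^{-1}$. This matrix is positive definite, and $Qk=\mathbf{1}$ because $L\mathbf{1}=0$. For a killed walk $X$ started at $u$, let $\ell^X_x$ be its number of visits to $x$ divided by $c_x$. Then $\E(\ell^X_x)=Q_{ux}\geq0$. Splitting pairs of visits according to which comes first, the Markov property gives
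\begin{equation}
\label{eqn:pairs}
\E(\ell^X_x\ell^X_y)\,\leq\,(Q_{ux}+Q_{uy})\,Q_{xy}.
\end{equation}

For $\Gamma\subseteq U$, let $h_\Gamma(x)$ be the probability that the walk from $x$ visits $\Gamma$. Let $Q^\Gamma$ be the inverse of the principal submatrix of $L+\mathrm{diag}(k)$ on $U\setminus\Gamma$, extended by zeros. It is symmetric, and $c_xQ^\Gamma_{ux}$ is the expected number of visits to $x$ before $\Gamma$ is hit. Summing over the vertex where the walk from $x$ dies, we obtain
\begin{equation}
\label{eqn:reverse}
\sum_{w}k_wQ^\Gamma_{wx}\,=\,1-h_\Gamma(x).
\end{equation}

The matrix $Q\circ Q+\theta Q$ is positive definite, so (\ref{eqn:potential}) has a unique maximizer $\mu$. We write
\[
\psi_x\,:=\,\sum_y\mu_yQ_{xy}^2,\qquad K_0\,:=\,\sum_xk_x.
\]

\begin{lemma}
\label{lem:kkt}
We have $0\leq\Phi\leq K_0/\theta$. For every $x$ we have $\psi_x+\theta(Q\mu)_x\geq1$ and $\theta(Q\mu)_x\leq1$. If $\mu_x>0$, then $\psi_x\leq1$.
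\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(\mathbf{1}^{\top}\mu)^2=(k^{\top}Q\mu)^2\leq K_0\,\mu^{\top}Q\mu$. Hence
\[
\Phi\,\leq\,\max_y\,(2y-\theta y^2/K_0)\,=\,K_0/\theta,
\]
and the zero vector shows that $\Phi\geq0$. The optimality conditions say that $\psi_x+\theta(Q\mu)_x\geq1$, with equality if $\mu_x>0$. Both summands are nonnegative, so both are at most $1$ on the support of $\mu$. Finally, $(Q\mu)_x=\E(\sum_y\mu_y\ell_y^X)$ for a walk $X$ from $x$. Stopping this walk when it first enters the support of $\mu$ extends the bound $\theta(Q\mu)_x\leq1$ to every $x$.
\end{proof}

The next lemma is the exchange argument of \cite{lyons2003}, with a set to be avoided. We write $\mathrm{LE}$ for chronological loop erasure.

\begin{lemma}
\label{lem:exchange}
Let $X$ and $Y$ be independent killed walks, where $X$ starts at $u$ and $Y$ has initial law $\pi$. For $\Gamma\subseteq U$, put
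\[
J=\sum_x\mu_x\ell^X_x\ell^Y_x,\qquad
a=\frac12\sum_x\mu_x\{1-h_\Gamma(x)\}^2\,Q^\Gamma_{ux}\sum_w\pi_wQ^\Gamma_{wx}.
\]
If $a>0$, then
\[
\pr\{X\text{ and }Y\text{ avoid }\Gamma,\text{ and }X\text{ meets }\mathrm{LE}(Y)\}\,\geq\,a^2/\E(J^2).
\]
\end{lemma}

\begin{proof}
Consider times $j,l$ with $X_j=Y_l=x$, and let $(\eta_0,\ldots,\eta_p)$ be the loop erasure of $(Y_0,\ldots,Y_l)$, so that $\eta_p=x$. Let $\alpha$ be the least index such that $X$ visits $\eta_\alpha$ at some time at least $j$. Let $\beta$ be the least index such that $Y$ visits $\eta_\beta$ at some time at least $l$. The vertices $\eta_0,\ldots,\eta_\beta$ all belong to $\mathrm{LE}(Y)$. Therefore $X$ meets $\mathrm{LE}(Y)$ if $\alpha\leq\beta$.

Given the walks up to times $j$ and $l$, their continuations are independent killed walks from $x$. Exchanging them exchanges $\alpha$ and $\beta$. So the conditional probability that both continuations avoid $\Gamma$ and $\alpha\leq\beta$ is at least $\{1-h_\Gamma(x)\}^2/2$.

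Let $I$ be the sum of $\mu_x/c_x^2$ over all $(j,l,x)$ such that $X_j=Y_l=x$, $\alpha\leq\beta$, and both entire walks avoid $\Gamma$. Then $0\leq I\leq J$ and $\E(I)\geq a$. The event in the statement contains $\{I>0\}$, and $\pr(I>0)\geq\{\E(I)\}^2/\E(I^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:forest}}

\begin{proof}
Fix $i$ and write $u=u_i$, $v=v_i$. Let $Q$, $\mu$, $\psi$ and $K_0$ refer to $G_i$ and $k=k^{(i)}$, and let $\Phi_i$ be the value of (\ref{eqn:potential}). We call the insertion \emph{dispersed} if $\theta(Q\mu)_u\geq1/2$ and $\theta(Q\mu)_v\geq1/2$. If it is not dispersed, then $\sigma:=\psi_u+\psi_v\geq1/2$ by Lemma \ref{lem:kkt}. In that case we call it \emph{close} if
\begin{equation}
\label{eqn:close}
\sum_x\mu_xQ_{ux}Q_{vx}\,\geq\,\sigma/4,
\end{equation}
and \emph{hard} otherwise.

\medskip
\noindent\textbf{Close insertions.} Apply Lemma \ref{lem:exchange} with $\Gamma=\emptyset$ and $Y$ started at $v$. By (\ref{eqn:close}), $a\geq\sigma/8$. By (\ref{eqn:pairs}), the inequality $(p+p')(q+q')\leq p^2+p'^2+q^2+q'^2$, and Lemma \ref{lem:kkt},
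\[
\E(J^2)\,\leq\,\sum_{x,y}\mu_x\mu_y(Q_{ux}+Q_{uy})(Q_{vx}+Q_{vy})Q_{xy}^2
\,\leq\,2\sum_x\mu_x(Q_{ux}^2+Q_{vx}^2)\psi_x\,\leq\,2\sigma.
\]
Thus $X$ meets $\mathrm{LE}(Y)$ with probability at least $\sigma/128\geq2^{-8}$. By Wilson's algorithm, run first from $v$ and then from $u$, this is the probability that $z_i(u)=z_i(v)$.

\medskip
\noindent\textbf{Dispersed insertions.} By symmetry it suffices to treat $u$. Let $\Gamma$ be any set with $h_\Gamma(u)\leq1/8$, and apply Lemma \ref{lem:exchange} with $\pi=k/K_0$. Since $Qk=\mathbf{1}$, (\ref{eqn:pairs}) gives $\E(\ell^Y_x\ell^Y_y)\leq2Q_{xy}/K_0$. Hence, by Lemma \ref{lem:kkt},
\[
\E(J^2)\,\leq\,\frac{4}{K_0}\sum_x\mu_xQ_{ux}\psi_x\,\leq\,\frac{4}{K_0\theta}.
\]
To bound $a$, let $\Gamma'=\{x:h_\Gamma(x)>1/2\}$, which contains $\Gamma$. By the strong Markov property, $h_{\Gamma'}(u)\leq2h_\Gamma(u)\leq1/4$, and also
\[
\sum_x\mu_xQ^{\Gamma'}_{ux}\,\geq\,(Q\mu)_u-h_{\Gamma'}(u)\max_y(Q\mu)_y\,\geq\,\frac{1}{2\theta}-\frac{1}{4\theta}\,=\,\frac1{4\theta}.
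\]
Using (\ref{eqn:reverse}) and $Q^\Gamma_{ux}\geq Q^{\Gamma'}_{ux}$, we get
\[
a\,=\,\frac{1}{2K_0}\sum_x\mu_x\{1-h_\Gamma(x)\}^3Q^\Gamma_{ux}\,\geq\,\frac{1}{64K_0\theta}.
\]
Let $P$ be the loop erasure of $Y$ stopped on $\Gamma$. On the event in Lemma \ref{lem:exchange}, the walk $X$ meets $P$ and avoids $\Gamma$. Therefore
\begin{equation}
\label{eqn:drift}
\E\{h_{\Gamma\cup P}(u)\}-h_\Gamma(u)\,\geq\,\frac{2^{-14}}{K_0\theta}.
\end{equation}

Now let the points of $W$ arrive at rate $K_0\theta$ during the interval $[0,1]$, with independent locations of law $\pi$, and run Wilson's algorithm from them in order of arrival. Let $\Gamma_y$ be the union of the paths at time $y$, and put $f_y=h_{\Gamma_y}(u)$. Running the walk from $u$ last shows that $\pr\{z_i(u)\in z_i(W)\}=\E(f_1)$. The process $f_y$ is nondecreasing, so (\ref{eqn:drift}) implies
\[
\E(f_1)\,\geq\,2^{-14}\int_0^1\pr(f_y\leq1/8)\,dy\,\geq\,2^{-14}\,\pr(f_1\leq1/8).
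\]
Also $\E(f_1)\geq\pr(f_1>1/8)/8$. One of these two probabilities is at least $1/2$, and so $\E(f_1)\geq2^{-15}$.

\medskip
\noindent\textbf{Hard insertions.} Let $i$ be arbitrary for the moment. Let $b$ be the vector with entries $1$ at $u$, $-1$ at $v$ and $0$ elsewhere. Put $\varphi=Qb$ and $R=b^{\top}Qb>0$, and let $Q'$ be the matrix for $(G_{i+1},k^{(i+1)})$. We have $(Q')^{-1}\succeq Q^{-1}+bb^{\top}$, so the Sherman--Morrison formula gives $Q-Q'\succeq\varphi\varphi^{\top}/(1+R)$. By the Schur product theorem,
\[
Q\circ Q-Q'\circ Q'\,=\,(Q-Q')\circ(Q+Q')\,\succeq\,\frac{(\varphi\varphi^{\top})\circ Q}{1+R}.
\]
Use $\mu$ as a candidate in the definition of $\Phi_{i+1}$, and set $\xi_x=\mu_x\varphi_x$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eqn:gain}
\Phi_{i+1}-\Phi_i\,\geq\,\frac{\xi^{\top}Q\xi}{1+R}\,\geq\,\frac{(\xi^{\top}Qb)^2}{R(1+R)}\,=\,\frac{(\sum_x\mu_x\varphi_x^2)^2}{R(1+R)}.
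\end{equation}
In particular, $\Phi_i$ is nondecreasing in $i$.

If $i$ is hard, then $\sum_x\mu_x\varphi_x^2=\sigma-2\sum_x\mu_xQ_{ux}Q_{vx}\geq\sigma/2\geq1/4$. If its length is at most $\rho$, then summing along a shortest path gives
\[
R^2\,=\,(\varphi_u-\varphi_v)^2\,\leq\,\rho\,\varphi^{\top}L\varphi\,\leq\,\rho\,\varphi^{\top}Q^{-1}\varphi\,=\,\rho R.
\]
So $R\leq\rho$, and (\ref{eqn:gain}) is at least $1/(32\rho^2)$. Since $\Phi_1\geq0$ and $\Phi_{m+1}\leq K/\theta$, the claim follows.
\end{proof}

\section{Proof of Lemma \ref{lem:seed}}

We use two published results.
\begin{itemize}
\item \textbf{\citep{nisan1992}.} For read-once branching programs of length and width $n^{O(1)}$, and any error $n^{-O(1)}$, there is a pseudorandom generator with seed length $O(\log^2n)$. Each output bit is computable from the seed in polylogarithmic time and space.
\item \textbf{(\citealp{linial1993}; see \citealp[Section 4.4]{odonnell2014}).} If a $\{0,1\}$-valued function $f$ is a DNF of width $d$, and $0<\delta<1/2$, then there is a real polynomial $p$ of degree $O\{d\log(1/\delta)\}$ with $\|f-p\|_2\leq\delta$ under the uniform distribution.
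\end{itemize}

\begin{proof}
\textbf{Ideal instructions.} Let $n_0$ be the smallest power of two greater than $n$. A \emph{proposal} is a uniform pair $(y,j)\in\{0,\ldots,n_0-1\}\times\{0,\ldots,2r-1\}$. At a vertex $x$ it is interpreted as follows, using at most one probe:
\begin{itemize}
\item if $y=0$ and $j<r/\tau$, then die;
\item if $y$ is a neighbor of $x$ and $j=r$, then die;
\item if $y$ is a neighbor of $x$ and $j<r$, then move to $y$.
\end{itemize}
All other proposals are void. An instruction is an infinite string of independent proposals, of which the walk obeys the first that is not void. Exactly $rc_x$ pairs are not void, so this is one step of the killed walk with the weights (\ref{eqn:killing}). The same strings are used for all graphs.

Let $G'=G+\{u,v\}$. The walks from $w$ in $G$ and $G'$ agree until the walk in $G$ reads a proposal that is void in $G$ but not in $G'$. This can happen only at $x\in\{u,v\}$, where there are $r+1$ such pairs. On each visit to $x$ it has conditional probability at most $(r+1)/(rc_x)\leq2/c_x$, and the expected number of visits is $c_xQ_{wx}$. Hence
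\begin{equation}
\label{eqn:churn}
\sum_wk_w\,\pr\{z^G(w)\neq z^{G'}(w)\}\,\leq\,2\sum_wk_w(Q_{wu}+Q_{wv})\,=\,4.
\end{equation}

\medskip
\noindent\textbf{Truncation.} Each step kills the walk with probability at least $1/(r+1)$, and each proposal does so with probability at least $1/(4n\tau)$. We abandon a walk, and return $\bot$, after $Cr\log n$ steps or $Cn\tau\log n$ proposals. For two given graphs, the probability that the walk from some vertex is abandoned in either graph is at most $n^{-6}$. Only $O(nr\log n)$ instructions now matter, each with $O(n\tau\log n)$ proposals.

\medskip
\noindent\textbf{Short instructions.} The \emph{outcome} of an instruction in a graph consists of the value and position of its first proposal that is not void, if there is one. The outcomes determine all truncated walks. For two given graphs, the pair of outcomes of an instruction is computed by a read-once branching program of polynomial length and width.

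Generate each instruction by Nisan's generator from its own string of $O(\log^2n)$ independent bits. The generator fools every set of final states, so the law of each pair of outcomes changes by at most $n^{-9}$ in total variation. The joint law of all the pairs therefore changes by at most $n^{-6}$.

\medskip
\noindent\textbf{Limited independence.} Two truncated walks now read at most $d=O(r\log^3n)$ bits in all. Replace the independent bits by $q$-wise independent ones, where $q=Cd\log n$. For this, take one bit from each value of a random polynomial of degree less than $q$ over a field of characteristic two and size $n^{O(1)}$. The coefficients form the seed, and $\hat z^G(x)$ is the result of the truncated walk from $x$.

A walk keeps $\Ot(r)$ visit counts. It spends time $\Ot(n\tau)$ on proposals, and time $\Ot(dq)=\Ot(r^2)=\Ot(n)$ on evaluating the polynomial. This proves the first claim.

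The event that the truncated walks from $w$ in $G$ and $G'$ give different results is decided by a decision tree of depth $d$. Its probability is therefore unchanged by the last replacement. Since $\sum_wk_w\leq2n^2$, the third claim follows from (\ref{eqn:churn}).

For the second claim we use the argument of \cite{razborov2009}. Enumerate $W$ as $w_1,\ldots,w_l$, where $l\leq n$. Let $A_j$ be the indicator that the truncated walks from $x$ and $w_j$ return the same vertex. It is a decision tree of depth $d$. Thus $F_j=\max_{j'\leq j}A_{j'}$ is a DNF of width $d$, and with $F_0=0$ we have
\[
F\,:=\,F_l\,=\,\sum_jA_j(1-F_{j-1}).
\]
Choose polynomials $p_j$ of degree $O(d\log n)$ with $\|1-F_{j-1}-p_j\|_2\leq n^{-4}$, and put $g=\sum_jA_jp_j$. Then $\|F-g\|_2\leq n^{-3}$, and $g=0$ wherever $F=0$. It follows that $p=1-(1-g)^2$ satisfies $F-p=(F-g)^2\geq0$ everywhere.

The degree of $p$ is at most $q$, so $p$ has the same mean under $q$-wise independent and under independent bits. Hence the mean of $F$ under the former is at least its mean under the latter minus $n^{-6}$. Adding the three errors proves the second claim.
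\end{proof}

\section{Auxiliary lemmas for the proof of Theorem \ref{thm:main}}

Throughout this section we consider a single copy of the procedure in Section \ref{sec:procedure}.

For each insertion $i$ and each of its endpoints, consider three sets in $G_i$: the balls of radius $1$ and $2$, and the first $r$ vertices found by BFS. Let $\mathcal{E}$ be the event that each of these sets contains a landmark if it has at least $r$ elements. There are at most $3n^2$ such sets and they are deterministic, so $\pr(\mathcal{E})\geq1-n^{-5}$. On $\mathcal{E}$ the procedure never gives up.

\begin{lemma}
\label{lem:filter}
On $\mathcal{E}$, at most $O(nr^{1/2})$ insertions reach Step 2.
\end{lemma}

\begin{proof}
On $\mathcal{E}$, Step 1 finds a landmark for an endpoint whenever there is one within distance $2$. Suppose that $\{u,v\}$ reaches Step 2 and $\deg(v)>r$. Then $v$ has a landmark within distance $1$. So $u$ has none within distance $2$ before the insertion, and has one afterwards. This happens at most once for each $u$.

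The remaining insertions that reach Step 2 have length at least $4$. They form a graph with no $4$-cycle, as is seen by considering the last edge of such a cycle. Let $q=\lceil r^{1/2}\rceil$. If this graph had more than $qn$ edges, it would have a subgraph of minimum degree at least $q+1$. Let $\{u,v\}$ be the last edge inserted into that subgraph. In the subgraph, $u$ has $q$ neighbors other than $v$, and each of them has $q$ neighbors other than $u$. These $q^2\geq r$ vertices are distinct and were within distance $2$ of $u$ before the insertion. The same holds for $v$, so the insertion would have stopped in Step 1, a contradiction.
\end{proof}

From now on fix $m$. Let $U$ be the set of endpoints of the first $m$ insertions, and put $n'=|U|\leq\min\{n,2m\}$. All counts below refer to these $m$ insertions.

\begin{lemma}
\label{lem:long}
For every integer $\rho\geq2\log n$, at most $3n'(\log n)/\rho$ internal insertions have length greater than $\rho$.
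\end{lemma}

\begin{proof}
Suppose that there are $q\geq1$ such insertions, so that $\rho<n'$. Together with the merges they form a graph of girth at least $\rho+2$. The merges are a spanning forest of $G_{m+1}$. Adding bridges between its components gives a graph on $U$ with the same girth, with $n'-1+q$ edges, and with average degree $\bar d=2+2(q-1)/n'$.

The Moore bound of \cite{alon2002} implies that a graph of average degree $\bar d\geq2$ and girth at least $2j+1$ has at least $(\bar d-1)^j$ vertices. Taking $j=\lceil\rho/2\rceil$ gives $\bar d-1\leq n^{2/\rho}\leq1+4(\log n)/\rho$. Hence $q\leq1+2n'(\log n)/\rho$, and the claim follows.
\end{proof}

Next let $\lambda$ satisfy $r^{1/2}\leq\lambda\leq r$, and define
\begin{equation}
\label{eqn:theta}
\theta\,=\,\Big(\frac r\lambda+\frac mn\Big)^{-1},\qquad K_\tau\,=\,\frac{n'}{\tau}+\frac{2m}{r}.
\end{equation}
Walks that start in $U$ stay in $U$. The weights (\ref{eqn:killing}) are nondecreasing in $i$, and their sum over $U$ is at most $K_\tau$. So Theorem \ref{thm:forest} classifies the insertions at each scale $\tau\geq\lambda$. Let $H_\tau$ be the number of internal insertions that are hard at scale $\tau$.

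\begin{lemma}
\label{lem:full}
The number $F$ of full searches satisfies
\[
r\,\E(F)\,=\,\Ot\Big(m\lambda+\sum_{\tau\geq\lambda}\tau H_\tau\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Searches that are counted directly.} Consider a merge whose smaller component has $j$ vertices. It leads to a full search only through a coin at a scale $\tau<j$, or because one of its components has size $j$ and contains a landmark. The first event has probability at most $2j/r$. For the random landmarks, the second has probability $\Ot(j/r)$.

A vertex lies on a smallest side of at most $\log_2n$ merges, since its component doubles each time. Thus the sizes $j$ sum to at most $n'\log_2n$, and these two events account for $\Ot(m/r)$ full searches in expectation. The landmarks $s$ and $t$ account for at most $2\log_2n$ more. This is $\Ot(m/r)$ when $m\geq r/2$, which we assume for now.

An internal insertion can lead to a full search only through a coin. The coins at scales $\tau<\lambda$ cause at most $2m\lambda/r$ full searches in expectation. The coins at a scale $\tau\geq\lambda$, tossed for internal insertions that are hard at that scale, cause at most $H_\tau\tau/r$. Writing $F_0$ for the number of full searches counted so far, we have
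\begin{equation}
\label{eqn:F0}
r\,\E(F_0)\,=\,\Ot\Big(m\lambda+\sum_{\tau\geq\lambda}\tau H_\tau\Big).
\end{equation}

\medskip
\noindent\textbf{Witnesses.} The following objects are used only in the analysis. For each seed of each scale $\tau\geq\lambda$, and each $w\in U$, take an independent Poisson process of rate $\theta$ on $(0,\infty)$. A point $y$ of this process is a \emph{witness at $w$}. It is \emph{active} at update $i$ if $y\leq k^{(i)}_w$, and its \emph{root} is $\hat z^{G_i}(w)$, computed with its own seed. Once active, a witness remains active. For a given seed, the witnesses active at update $i$ form a Poisson process on $U$ with intensity $\theta k^{(i)}$.

Let $N$ be the number of witnesses that are active at update $m$. For $\tau\geq\lambda$, (\ref{eqn:theta}) gives
\[
\theta K_\tau\,\leq\,\theta\,\frac nr\Big(\frac r\lambda+\frac{2m}{n}\Big)\,\leq\,\frac{2n}{r},
\qquad
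\theta K_\tau\,\leq\,4m\theta\,\leq\,\frac{4m\lambda}{r}.
\]
There are $O(\log^2n)$ seeds. By the first bound and the Poisson tail inequality, $N\leq M/2$ with probability at least $1-n^{-5}$. By the second, $\E(N)=\Ot(m\lambda/r)$.

Let $Z$ count the pairs of an update $i\leq m$ and a witness active at $i$ whose roots in $G_i$ and $G_{i+1}$ differ. By the third part of Lemma \ref{lem:seed}, $\E(Z)=\Ot(m\theta)=\Ot(m\lambda/r)$.

We now combine Theorem \ref{thm:forest} with the second part of Lemma \ref{lem:seed}. For a close insertion, each seed of the relevant scale gives the endpoints a common root with probability at least $2^{-9}$. For an endpoint of a dispersed insertion, each seed gives it the same root, other than $\bot$, as one of the active witnesses of that seed with probability at least $2^{-16}$. These events are independent across the $C\log n$ seeds of a scale. Hence, with probability at least $1-n^{-5}$, the following statements hold for all $i\leq m$ and all $\tau\geq\lambda$.
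\begin{itemize}
\item If $i$ is close at scale $\tau$, then its endpoints have a common root at that scale.
\item If $i$ is dispersed at scale $\tau$, then each endpoint has a root at that scale which is the root of an active witness.
\end{itemize}
Let $\mathcal{E}'$ be the intersection of this event with $\mathcal{E}$ and $\{N\leq M/2\}$.

\medskip
\noindent\textbf{Charging the other searches.} Suppose that $\mathcal{E}'$ holds, and consider a full search that is not counted in $F_0$. It was caused by a coin at a scale $\tau\geq\lambda$ where the insertion is not hard. The insertion is not close either, since otherwise the round would have stopped in part (b). So it is dispersed. Again because the round did not stop in part (b), some endpoint has no stored root at scale $\tau$. Therefore there is an active witness whose root is not stored before the search and is stored by the search. Charge the search to this witness.

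Between two charges to the same witness, one of three things must occur: its root changes, there is a flush, or its root is discarded in Step 2(a). In the last case the witness lies in the component $A$, which at least doubles, so this occurs at most $\log_2n$ times for each witness. There are at most $F/M$ flushes. Consequently, on $\mathcal{E}'$,
\[
F\,\leq\,F_0+Z+N(1+\log_2n)+N\,\frac FM\,\leq\,F_0+Z+N(1+\log_2n)+\frac F2.
\]
Outside $\mathcal{E}'$, which has probability at most $3n^{-5}$, we use $F\leq m$. Together with (\ref{eqn:F0}), this proves the lemma for $m\geq r/2$.

\medskip
\noindent\textbf{Short prefixes.} We run the procedure with one convention for its first $r/2$ updates. During these updates the edges are kept in memory, using $O(r)$ words, and the labels of the landmarks are recomputed from them directly, in time $\Ot(n)$, in place of Steps 1--3. This preserves (\ref{eqn:invariant}) and affects none of the preceding bounds. It gives $F=0$ for $m<r/2$, which completes the proof.
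\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first analyze one copy of the procedure, with the convention for the first $r/2$ updates stated at the end of the proof of Lemma \ref{lem:full}.

\medskip
\noindent\textbf{Correctness.} Labels are united only when they belong to the components of $u$ and $v$. Step 3 stores roots with the label of their component, and creates a new label only for a component with no stored vertex. If the procedure stops without uniting labels, then either the endpoints were already connected, or one of their components is left with no stored vertex. Discarding stored vertices preserves (\ref{eqn:invariant}). Hence the invariant holds, and all answers are correct, unless the copy gives up.

\medskip
\noindent\textbf{Space and worst-case time.} A full search stores $O(\log^2n)$ vertices, so at most $\Ot(n/r)=\Ot(S)$ vertices are stored at any time. The seeds, searches and walks use $\Ot(r)=\Ot(S)$ words.

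Step 1 scans two rows of the matrix, tests $O(r)$ vertices against $\Ot(n/r)$ landmarks, and probes $O(r^2)$ pairs of neighbors. It takes time $\Ot(n)$, and so do initialization, uniting labels and a flush. Round $\tau$ takes time $\Ot(n\tau)$, and Step 3 takes time $\Ot(nr)$. Therefore each update takes time $\Ot(nr)=\Ot(n^2/S)$.

\medskip
\noindent\textbf{Expected total time.} Let $p_{i,\tau}$ be the probability that update $i$ tosses the coin at scale $\tau$. Round $2\tau$ is run only if that coin is tossed, and $\sum_{i\leq m}\sum_\tau p_{i,\tau}\tau/r\leq\E(F)$. By Lemma \ref{lem:full}, the expected time of the first $m$ updates is thus
\begin{equation}
\label{eqn:time}
\Ot\big[n\{m+r\,\E(F)\}\big]\,=\,\Ot\Big\{n\Big(m\lambda+\sum_{\tau\geq\lambda}\tau H_\tau\Big)\Big\}.
\end{equation}
Put $B_\tau=K_\tau/\theta$. If $m\leq2n\lambda$, then $\tau\leq r$, $n'\leq2m$ and $r/\lambda\leq\lambda$ give
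\begin{equation}
\label{eqn:B}
\tau B_\tau\,\leq\,4m\Big(\frac r\lambda+\frac mn\Big)\,\leq\,12m\lambda.
\end{equation}

\medskip
\noindent\textbf{Short insertions.} Take $\lambda=r^{1/2}$, so that $m\leq2n\lambda$. Theorem \ref{thm:forest} gives $H_\tau\leq32D^2B_\tau$. By (\ref{eqn:time}) and (\ref{eqn:B}), the expected time is $\Ot(D^2mnr^{1/2})$.

\medskip
\noindent\textbf{General sequences.} Take $\lambda=r^{3/4}$, and suppose first that $m\leq2n\lambda$. Apply Theorem \ref{thm:forest} and Lemma \ref{lem:long} with $\rho=\lceil\max\{2\log n,(n'/B_\tau)^{1/3}\}\rceil$. This yields
\[
H_\tau\,\leq\,32\rho^2B_\tau+\frac{3n'\log n}{\rho}\,=\,\Ot\big\{B_\tau+(n')^{2/3}B_\tau^{1/3}\big\}.
\]
The first term is controlled by (\ref{eqn:B}). For the second, use (\ref{eqn:B}) together with $(n')^2\leq4m^2$ and $(n')^2\leq2mn$:
\[
\tau^3(n')^2B_\tau\,\leq\,4r^2m\Big\{(n')^2\,\frac r\lambda+(n')^2\,\frac mn\Big\}\,\leq\,24\,\frac{m^3r^3}{\lambda}\,=\,24\,m^3r^{9/4}.
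\]
Hence $\tau H_\tau=\Ot(mr^{3/4})$, and (\ref{eqn:time}) is $\Ot(mnr^{3/4})$.

Suppose next that $m>2nr^{3/4}$. By Lemma \ref{lem:filter}, on $\mathcal{E}$ the total time is
\[
\Ot(mn+nr^{1/2}\cdot nr)\,=\,\Ot(mnr^{3/4}).
\]
The complement of $\mathcal{E}$ adds only $n^{-5}\,\Ot(mnr)$ to the expectation. We conclude that there is a number $T=\Ot(nr^{3/4})$, depending only on $n$ and $S$, such that for every $m$ the first $m$ updates take expected time at most $mT$.

\medskip
\noindent\textbf{From expected to guaranteed time.} Let $q=\lceil2\log_2n\rceil+1$, and let $m^*\leq n^2$ be the length of the whole sequence. Consider the at most $q$ prefix lengths of the form $m=\min\{2^j,m^*\}$. By Markov's inequality, with probability at least $2/3$ a copy spends time at most $3qmT$ on every one of these prefixes. In that case it spends at most $6qiT$ on the first $i$ updates, for every $i$.

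Drop a copy as soon as it gives up, or its total time during update $i$ exceeds $6qiT$. A copy then survives the whole sequence with probability at least $1/2$. Run $\lceil\gamma\log_2n\rceil$ independent copies, and report the answer of any that remains. With probability at least $1-n^{-\gamma}$ some copy survives, and then all answers are correct. The bound for general sequences now holds on every execution. Dropping copies cannot increase the running time, so the bound for short insertions continues to hold in expectation.
\end{proof}

\end{document}
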